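\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[Killing fields for $(g,m)=(6,2)$]{\textbf{Homogeneity of isoparametric hypersurfaces with} $(g,m)=(6,2)$ \textbf{via explicit Killing fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Miyaoka, closed isoparametric hypersurfaces in $S^{13}$ with six principal curvatures are homogeneous. Qian and Tang recently found a much shorter proof, based on Euler classes. We simplify the proof further. One integral formula on the curvature spheres shows that the derivative of the second fundamental form obeys the addition rule of the root system $G_2$. A transitive family of Killing fields can then be written down explicitly.
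\end{abstract}

\maketitle

\section{\textbf{Introduction}}

A hypersurface of the unit sphere is called isoparametric if its principal curvatures are constant; a general reference is \cite{CR15}. M\"unzner \cite{Mu80} restricted the number $g$ of distinct principal curvatures to the values $1,2,3,4,6$. The classification for $g\le3$ goes back to Cartan \cite{Ca39}, and the one for $g=4$ was completed by Chi \cite{Chi20}.

When $g=6$, all principal curvatures have the same multiplicity $m$ \cite{Mu80}, and $m\in\{1,2\}$ by Abresch \cite{Ab83b}. Homogeneity is due to Dorfmeister and Neher \cite{DN85} for $m=1$, and to Miyaoka \cite{Mi13,Mi16} for $m=2$; see also the discussion in \cite{Si17}. The simplest earlier proof for $m=2$ that we know is that of Qian and Tang \cite{QT26}. They show that the Euler numbers computed in Abresch's thesis \cite{Ab83a} attain a Chern--Weil bound. From the equality case they deduce that the shape operators of one focal submanifold have a common kernel and a normal form, and they use the common kernel to construct an Ambrose--Singer connection. Here we give a more direct proof of the same theorem.

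\begin{thm}\label{thm:main}
Every connected closed isoparametric hypersurface $M^{12}\subset S^{13}$ with $g=6$ is an orbit of a subgroup of $O(14)$.
\end{thm}

The idea of comparing Euler numbers on the curvature spheres with the Chern--Weil formula is taken from \cite{QT26}. Our change is to keep track of orientations. A three-term recursion computes the Euler numbers with their signs, and labels the twelve oriented principal distributions by the roots of $G_2$ (Section~\ref{sec2}). An integral formula then shows that a component of the Codazzi tensor vanishes unless its three roots add up to zero (Section~\ref{sec3}). This implies that certain explicit vector fields, which span every tangent space, are Killing fields (Section~\ref{sec4}).

Thus the focal shape operators, their common kernel and normal form, and the Ambrose--Singer connection all drop out. The Euler numbers are also derived here instead of being quoted. Apart from textbook material, we use only M\"unzner's structure theory, in the form (M1)--(M3) below.

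\section{Euler classes and the root system $G_2$}\label{sec2}

Let $\xi$ be a unit normal field of $M$ in $S^{13}$ and let $A=-d\xi$ be the shape operator. We need the following facts from \cite{Mu80}; see also \cite[Chapter 3]{CR15}.

\begin{itemize}
\item[(M1)] The principal curvatures are $\lambda_i=\cot\theta_i$, with $\theta_i=\theta_1+(i-1)\pi/6$ and $0<\theta_1<\pi/6$. Their eigendistributions $D_i$ have rank two. We let $i$ run over $\Z$, so that $D_{i+6}=D_i$.
\item[(M2)] Put $F_i=\cos\theta_i\,x+\sin\theta_i\,\xi$ and $\eta_i=-\sin\theta_i\,x+\cos\theta_i\,\xi$. Then $N_i=F_i(M)$ is a closed submanifold of codimension three in $S^{13}$, and $(F_i,\eta_i)$ is a diffeomorphism of $M$ onto its unit normal bundle. The fibers of $F_i$ are the leaves of $D_i$. They are round $2$-spheres of radius $|\sin\theta_i|$.
\item[(M3)] $M$ divides $S^{13}$ into normal disc bundles over $N_0$ and $N_1$, whose projections restrict on $M$ to $F_0$ and $F_1$.
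\end{itemize}

By (M3), $M$ is a deformation retract of $S^{13}\setminus(N_0\cup N_1)$. The removed set has codimension three, so $M$ is simply connected and each $D_i$ is orientable. An orientation of $D_i$ orients its leaves, which are then all homologous.

\begin{prop}\label{prop:roots}
There is a root system $\Delta=\{\alpha_i: i\in\Z/12\}\subset\R^2$ of type $G_2$, with $\alpha_i$ a positive multiple of $(\cos\theta_i,\sin\theta_i)$, which has the following property. For each $\alpha=\alpha_i$ one can orient $D_i$, obtaining an oriented bundle $D_\alpha$, in such a way that $D_{-\alpha}$ and $D_\alpha$ have opposite orientations and
\begin{equation}\label{eq:cartan}
 e(D_\beta)[L_\alpha]=\frac{2\langle\alpha,\beta\rangle}{|\alpha|^2}
 \qquad(\alpha,\beta\in\Delta).
\end{equation}
Here $e$ is the Euler class and $L_\alpha$ is any leaf of $D_\alpha$.
\end{prop}

\begin{proof}
There are four steps. Cohomology has real coefficients, and a minus sign before an oriented bundle reverses its orientation. Once $D_i$ is oriented, $e_i$ denotes its Euler class and $L_i$ a leaf, so that $e_i[L_i]=2$.

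\smallskip
\noindent\textit{1). The antipodal maps.}
Let $\phi_i:M\to M$ be the involution given by $(F_i,\eta_i)\mapsto(F_i,-\eta_i)$. It is the antipodal map on each leaf of $D_i$. It transforms the frame $(x,\xi)$ by a constant $2\times2$ matrix, namely the reflection with axis at angle $\theta_i$. Hence $\phi_0$ and $\phi_1$ generate a finite group, and $F_{i+j}\circ\phi_i=F_{i-j}$. It follows that $d\phi_i$ maps $D_{i-j}$ onto $D_{i+j}$. But $d\phi_i=\cos2\theta_i\,\Id-\sin2\theta_i\,A$ is a scalar on each principal plane. Therefore, as unoriented subbundles of $M\times\R^{14}$,
\begin{equation}\label{eq:swap}
 \phi_i^*D_{i+j}=D_{i-j}.
\end{equation}

The antipodal map of $S^2$ reverses orientation, so $\phi_i^*e_i=-e_i$. For $c\in H^2(M)$, the class $c-\frac12c[L_i]e_i$ vanishes on the fiber of $F_i$. By the Gysin sequence it is pulled back from $N_i$, so it is fixed by $\phi_i^*$. This gives
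\begin{equation}\label{eq:reflection}
 \phi_i^*c=c-c[L_i]\,e_i .
\end{equation}

\smallskip
\noindent\textit{2). A recursion.}
Orient $D_0$ and $D_1$ arbitrarily. Using \eqref{eq:swap}, orient all the other $D_i$, $i\in\Z$, by the rule $D_{i+1}=-\phi_i^*D_{i-1}$. We do not require $D_i$ and $D_{i+6}$ to have the same orientation. With $k_i=e_{i-1}[L_i]\in\Z$, formula \eqref{eq:reflection} gives
\begin{equation}\label{eq:recursion}
 e_{i-1}+e_{i+1}=k_ie_i .
\end{equation}
In particular $e_{i+1}[L_i]=k_i$. Multiplication by a nonzero scalar preserves the orientation of a plane, so our rule gives $(\phi_i)_*[L_{i-1}]=-[L_{i+1}]$. Consequently
\[
 k_{i+1}=e_i[L_{i+1}]=-(\phi_i^*e_i)[L_{i-1}]=e_i[L_{i-1}]=k_{i-1}.
\]
By \eqref{eq:recursion}, the values of $e_i,e_{i+1},e_{i+2},e_{i+3}$ on $[L_i]$ are therefore
\begin{equation}\label{eq:values}
 2,\qquad k_i,\qquad k_0k_1-2,\qquad k_i(k_0k_1-3).
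\end{equation}

\smallskip
\noindent\textit{3). Proof that $k_0k_1=3$.}
The sum $D_{i+1}\oplus\dots\oplus D_{i+5}$ is the image of $dF_i$. Along the connected fiber $F_i^{-1}(y)$ it is the fixed space $T_yN_i$, so $\phi_i^*$ preserves its orientation. By \eqref{eq:swap}, $\phi_i^*$ interchanges $D_{i+1}$ and $D_{i+5}$ up to orientation. The two signs are equal, because $\phi_i$ is an involution. The same holds for $D_{i+2}$ and $D_{i+4}$. All ranks are even, so $\phi_i^*$ must preserve the orientation of $D_{i+3}$. Now \eqref{eq:reflection} gives $e_{i+3}[L_i]=0$ for every $i$. By \eqref{eq:values}, either $k_0k_1=3$ or $k_0=k_1=0$.

Suppose that $k_0=k_1=0$, and let $z=e_0e_1\in H^4(M)$. By the Gysin sequence $e_1=F_0^*c$ for some $c\neq0$. The integral of $z$ over the fibers of $F_0$ is $2c$, so $z\ne0$. By \eqref{eq:reflection}, $\phi_0^*z=\phi_1^*z=-z$. Choose an inner product on $H^4(M)$ invariant under the finite group generated by $\phi_0$ and $\phi_1$. For $i=0,1$, the subspace $F_i^*H^4(N_i)$ is fixed pointwise by $\phi_i^*$, so it is orthogonal to $z$. However, these two subspaces span $H^4(M)$, by the Mayer--Vietoris sequence of (M3) and $H^5(S^{13})=0$. This is a contradiction.

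\smallskip
\noindent\textit{4). The roots.}
Reversing the initial orientation of $D_1$ changes the signs of all $k_i$. So we may assume $\{k_0,k_1\}=\{1,3\}$. Put
\[
 \alpha_i=k_i^{-1/2}(\cos\theta_i,\sin\theta_i).
\]
Consecutive vectors make the angle $\pi/6$ and their lengths alternate in the ratio $\sqrt3$, so they form a root system of type $G_2$. Since $\sqrt3\,|\alpha_{i\pm1}|/|\alpha_i|=k_i$, we have
\[
 \alpha_{i-1}+\alpha_{i+1}=k_i\alpha_i,\qquad
 2\langle\alpha_i,\alpha_{i+1}\rangle=k_i|\alpha_i|^2.
\]
Thus $e_j[L_i]$ and $2\langle\alpha_i,\alpha_j\rangle/|\alpha_i|^2$ satisfy the same recursion in $j$ and agree for $j=i,i+1$. They therefore agree for all $j$. In particular $e_{i+6}[L_i]=-2$, so $D_{i+6}=-D_i$, and we may set $D_{\alpha_i}=D_i$.
\end{proof}

\begin{rem}
The Euler numbers in Proposition~\ref{prop:roots} are not new; \cite{QT26} takes them from \cite[pp.~78--79]{Ab83a}. The tools used above, namely the disc bundle decomposition and the reflections acting on cohomology, come from M\"unzner \cite{Mu80}, Abresch \cite{Ab83b} and Hsiang--Palais--Terng \cite{HPT88}.
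\end{rem}

\section{An integral formula and the addition rule}\label{sec3}

Write $\lambda_\alpha=\lambda_{-\alpha}$ for the principal curvature on $D_\alpha$, and $s_\alpha\neq0$ for the second coordinate of $\alpha\in\R^2$. Then $\alpha=s_\alpha(\lambda_\alpha,1)$, and
\begin{equation}\label{eq:area}
 \langle\alpha,\beta\rangle=s_\alpha s_\beta(1+\lambda_\alpha\lambda_\beta),
 \qquad
 \operatorname{Area}(L_\alpha)=4\pi s_\alpha^2/|\alpha|^2 .
\end{equation}
If three roots satisfy $\gamma=p\alpha+q\beta$, taking the inner product with $(1,-\lambda_\gamma)$ gives
\begin{equation}\label{eq:linear}
 p\,s_\alpha(\lambda_\alpha-\lambda_\gamma)+q\,s_\beta(\lambda_\beta-\lambda_\gamma)=0 .
\end{equation}

Let $\nabla$ be the Levi-Civita connection of $M$. The tensor $C(X,Y,Z)=\langle(\nabla_XA)Y,Z\rangle$ is totally symmetric, by the Codazzi equation. For sections $Y$ of $D_\beta$ and $Z$ of $D_\gamma$, differentiating $AY=\lambda_\beta Y$ gives
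\begin{equation}\label{eq:codazzi}
 C(X,Y,Z)=(\lambda_\beta-\lambda_\gamma)\langle\nabla_XY,Z\rangle .
\end{equation}
So $C$ is zero on any triple with two vectors in the same principal plane.

Extend all tensors, including the metric, complex multilinearly. Take local oriented orthonormal frames $u_\alpha,v_\alpha$ of $D_\alpha$ with $u_{-\alpha}=u_\alpha$ and $v_{-\alpha}=-v_\alpha$. Put
\[
 X_\alpha=\frac{u_\alpha-\sqrt{-1}\,v_\alpha}{\sqrt2},\qquad
 C_{\alpha,\beta,\gamma}=C(X_\alpha,X_\beta,X_\gamma).
\]
The $X_\alpha$ form a unitary frame of $TM\otimes\mathbb C$, with $X_{-\alpha}=\overline{X_\alpha}$ and $\langle X_\alpha,X_\alpha\rangle=0$. The functions $|C_{\alpha,\beta,\gamma}|=|C_{-\alpha,-\beta,-\gamma}|$ do not depend on the frames. The goal of this section is the following addition rule.

\begin{thm}\label{thm:rule}
If $\alpha+\beta+\gamma\neq0$, then $C_{\alpha,\beta,\gamma}=0$.
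\end{thm}

It is a consequence of one formula.

\begin{lem}\label{lem:integral}
Fix roots $\alpha\ne\pm\beta$. For each root $\gamma\ne\pm\alpha,\pm\beta$, write $\gamma=p\alpha+q\beta$ and set
\[
 r_\gamma=\frac pq,\qquad
 w_\gamma^\pm=\frac{|C_{\pm\alpha,\beta,\gamma}|^2}{(\lambda_\beta-\lambda_\gamma)^2}.
\]
Then, on every leaf $L_\alpha$,
\begin{equation}\label{eq:integral}
 \int_{L_\alpha}\sum_{\gamma\ne\pm\alpha,\pm\beta}
 \bigl((r_\gamma-1)\,w_\gamma^++(r_\gamma+1)\,w_\gamma^-\bigr)=0 .
\end{equation}
\end{lem}

\begin{proof}
We compute two curvatures and add the results.

\smallskip
\noindent\textit{1). The sectional curvature.}
Let $X$ and $Y$ be real unit local sections of $D_\alpha$ and $D_\beta$. Let $Z$ run over an orthonormal principal frame of $(D_\alpha\oplus D_\beta)^\perp$, with $AZ=\lambda_ZZ$. The Ricci identity and the Gauss equation give
\[
 (\nabla_XC)(X,Y,Y)-(\nabla_YC)(Y,X,X)
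 =(\lambda_\beta-\lambda_\alpha)(1+\lambda_\alpha\lambda_\beta).
\]
Since $C(\,\cdot\,,Y,Y)=0$, equation \eqref{eq:codazzi} yields
\[
 (\nabla_XC)(X,Y,Y)=-2C(X,Y,\nabla_XY)
 =-2\sum_Z\frac{C(X,Y,Z)^2}{\lambda_\beta-\lambda_Z}.
\]
The same formula holds with $(X,\alpha)$ and $(Y,\beta)$ interchanged. Subtracting, we recover the classical Weyl identity (see \cite[Section 3]{Si17}):
\[
 1+\lambda_\alpha\lambda_\beta
 =2\sum_Z\frac{C(X,Y,Z)^2}{(\lambda_\alpha-\lambda_Z)(\lambda_\beta-\lambda_Z)} .
\]
Average it over $X\in\{u_\alpha,v_\alpha\}$ and $Y\in\{u_\beta,v_\beta\}$, and pass to the unitary frame. By conjugation, the terms containing $X_{-\beta}$ have the same sum as those containing $X_\beta$. Using \eqref{eq:linear}, we get
\[
 1+\lambda_\alpha\lambda_\beta
 =\sum_\gamma\frac{\lambda_\beta-\lambda_\gamma}{\lambda_\alpha-\lambda_\gamma}\,(w_\gamma^++w_\gamma^-)
 =-\frac{s_\alpha}{s_\beta}\sum_\gamma r_\gamma(w_\gamma^++w_\gamma^-).
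\]
Hence, by \eqref{eq:area},
\begin{equation}\label{eq:first}
 \int_{L_\alpha}\sum_\gamma r_\gamma(w_\gamma^++w_\gamma^-)
 =-4\pi\,\frac{\langle\alpha,\beta\rangle}{|\alpha|^2}.
\end{equation}

\smallskip
\noindent\textit{2). The curvature of $D_\beta$.}
Project $\nabla$ orthogonally to a connection $\nabla^\beta$ on $D_\beta$, with curvature $R^\beta(U,V)=[\nabla^\beta_U,\nabla^\beta_V]-\nabla^\beta_{[U,V]}$. The Chern--Weil formula \cite[Appendix C]{MS74} reads $\int_{L_\alpha}\Omega=2\pi\,e(D_\beta)[L_\alpha]$, where
\[
 \Omega=\langle R^\beta(u_\alpha,v_\alpha)v_\beta,u_\beta\rangle
 =\langle R^\beta(X_\alpha,X_{-\alpha})X_\beta,X_{-\beta}\rangle .
\]
Let $R$ be the curvature of $M$, and let $\perp$ denote the component orthogonal to $D_\beta$. For sections $Y,Y'$ of $D_\beta$, the Gauss equation for a subbundle is
\begin{align*}
 \langle R^\beta(U,V)Y,Y'\rangle={}&\langle R(U,V)Y,Y'\rangle
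 +\langle(\nabla_VY)^\perp,(\nabla_UY')^\perp\rangle\\
 &-\langle(\nabla_UY)^\perp,(\nabla_VY')^\perp\rangle .
\end{align*}
The Gauss equation of $M\subset S^{13}$ gives $R(D_\alpha,D_\alpha)D_\beta=0$. Therefore, with Hermitian norms,
\[
 \Omega=|(\nabla_{X_{-\alpha}}X_\beta)^\perp|^2-|(\nabla_{X_\alpha}X_\beta)^\perp|^2
 =\sum_\gamma(w_\gamma^--w_\gamma^+).
\]
The last equality follows from \eqref{eq:codazzi}, which also shows that the $D_\alpha$-components vanish. By \eqref{eq:cartan},
\begin{equation}\label{eq:second}
 \int_{L_\alpha}\sum_\gamma(w_\gamma^--w_\gamma^+)
 =4\pi\,\frac{\langle\alpha,\beta\rangle}{|\alpha|^2}.
\end{equation}
The sum of \eqref{eq:first} and \eqref{eq:second} is \eqref{eq:integral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
Call a triple of roots \emph{active} if the corresponding component of $C$ is not identically zero. The order of the roots is irrelevant. We must show that every active triple has sum zero. Its roots lie on three distinct lines, which divide the angle $\pi$ into three positive multiples of $\pi/6$. This leaves two cases.

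\smallskip
\noindent\textit{1). Two of the lines meet at the angle $\pi/6$.}
Let $\alpha$ be any short root and $\beta$ any long root at the angle $5\pi/6$ to it. The roots other than $\pm\alpha,\pm\beta$ are
\[
 \pm(\alpha+\beta),\quad\pm(2\alpha+\beta),\quad\pm(3\alpha+\beta),\quad\pm(3\alpha+2\beta),
\]
with $r_\gamma=1,\,2,\,3,\,\frac32$. All terms in \eqref{eq:integral} are thus nonnegative. They vanish on every leaf, hence on $M$. So
\[
 C_{-\alpha,\beta,\gamma}=0\ \text{ for all }\gamma,\qquad
 C_{\alpha,\beta,\gamma}=0\ \text{ for }\gamma\neq\pm(\alpha+\beta).
\]
Every pair of roots at the angle $\pi/6$ has the form $\{-\alpha,\beta\}$, so no active triple contains such a pair. An active triple of the present kind is therefore $(\alpha,\beta,\pm(\alpha+\beta))$ for some $\alpha,\beta$ as above. The plus sign is excluded, because $\beta$ and $\alpha+\beta$ make the angle $\pi/6$.

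\smallskip
\noindent\textit{2). The lines meet pairwise at the angle $\pi/3$.}
Apply \eqref{eq:integral} to any roots $\alpha,\beta$ at the angle $2\pi/3$. If $\gamma\ne\pm(\alpha+\beta)$, the triples $(\pm\alpha,\beta,\gamma)$ belong to the first case. So $w_\gamma^+=0$, and $w_\gamma^-=0$ except possibly for $\gamma=\alpha-\beta$, where its coefficient $r_\gamma+1$ is zero. Only the terms with $\gamma=\pm(\alpha+\beta)$ remain, and for these $r_\gamma=1$. We conclude that
\[
 C_{-\alpha,\beta,\pm(\alpha+\beta)}=0 .
\]
Thus an active triple of the present kind contains no two roots at the angle $\pi/3$. Its roots have equal length and pairwise angles $2\pi/3$, so their sum is zero.
\end{proof}

\begin{rem}
The positivity used in the first case is the mechanism behind the Euler number inequality of Qian and Tang; compare Steps 3 and 4 in the proof of \cite[Theorem 3.1]{QT26}. Their later steps are not needed here.
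\end{rem}

\section{Construction of Killing fields and a proof of Theorem 1.1}\label{sec4}

\subsection{A Killing--Yano tensor}
Let $J_\alpha$ be the rotation by $\pi/2$ in the oriented bundle $D_\alpha$. Both $s_\alpha$ and $J_\alpha$ change sign with $\alpha$. Hence
\[
 T|_{D_\alpha}=s_\alpha J_\alpha
\]
defines a smooth endomorphism $T$ of $TM$. It is skew-symmetric and invertible, it commutes with $A$, and $TX_\alpha=\sqrt{-1}\,s_\alpha X_\alpha$.

\begin{prop}\label{prop:yano}
The tensor $T$ satisfies the Killing--Yano equation: $(\nabla_XT)X=0$ for all $X\in TM$.
\end{prop}

\begin{proof}
We must show that
\[
 t_{\alpha,\beta,\gamma}:=\langle(\nabla_{X_\alpha}T)X_\beta,X_\gamma\rangle
 =\sqrt{-1}\,(s_\beta+s_\gamma)\langle\nabla_{X_\alpha}X_\beta,X_\gamma\rangle
\]
is skew in $\alpha$ and $\beta$. It vanishes for $\gamma=-\beta$ because $s_{-\beta}=-s_\beta$, and for $\gamma=\beta$ because $\langle X_\beta,X_\beta\rangle=0$. For all other $\gamma$ it is a multiple of $C_{\alpha,\beta,\gamma}$, by \eqref{eq:codazzi}. So Theorem~\ref{thm:rule} gives $t_{\alpha,\beta,\gamma}=t_{\beta,\alpha,\gamma}=0$ unless $\alpha+\beta+\gamma=0$.

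If $\alpha+\beta+\gamma=0$, the three roots lie on distinct lines and $s_\alpha+s_\beta+s_\gamma=0$. Then
\[
 t_{\alpha,\beta,\gamma}+t_{\beta,\alpha,\gamma}
 =-\sqrt{-1}\left(\frac{s_\alpha}{\lambda_\beta-\lambda_\gamma}
 +\frac{s_\beta}{\lambda_\alpha-\lambda_\gamma}\right)C_{\alpha,\beta,\gamma},
\]
which is zero by \eqref{eq:linear} with $p=q=-1$.
\end{proof}

\subsection{Proof of Theorem 1.1}
For $a\in\R^{14}$, let $a^\top=a-\langle a,x\rangle x-\langle a,\xi\rangle\xi$ be its component tangent to $M$, and put
\[
 K_a=Ta^\top .
\]
We have $\nabla_Xa^\top=-\langle a,x\rangle X+\langle a,\xi\rangle AX$. Since $\nabla_XT$ is skew-symmetric,
\[
 \langle\nabla_XK_a,X\rangle
 =-\langle a^\top,(\nabla_XT)X\rangle-\langle a,x\rangle\langle TX,X\rangle
 +\langle a,\xi\rangle\langle TAX,X\rangle .
\]
The first term vanishes by Proposition~\ref{prop:yano}, and the other two vanish because $T$ and $TA$ are skew-symmetric. So every $K_a$ is a Killing field. These fields span each tangent space, as $T$ is invertible. Since $M$ is compact and connected, its isometry group is transitive.

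It remains to extend each isometry $f$ of $M$ to $\R^{14}$. We use the classical Beez--Killing theorem \cite[Chapter VII, \S6]{KN69}: if a connected hypersurface of $\R^n$ has a shape operator of rank at least three everywhere, then every isometric immersion of it into $\R^n$ is the restriction of an isometry of $\R^n$. The cone $\{\rho x:\rho>0,\ x\in M\}$ has a shape operator of rank twelve, and $\rho x\mapsto\rho f(x)$ is an isometry of the cone. This map therefore extends to an isometry of $\R^{14}$. Letting $\rho\to0$ shows that the extension fixes the origin. Hence the subgroup of $O(14)$ preserving $M$ acts transitively on $M$. \qed

\begin{rem}
The definition of $T$ is suggested by the known example, a principal adjoint orbit in the Lie algebra $\mathfrak g_2$. There, up to a constant factor, $T$ is $\operatorname{ad}_x$ at the point $x$, and $K_a(x)=[x,a]$. The proof does not use this example.
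\end{rem}

\begin{thebibliography}{HPT88}

\bibitem[Ab83a]{Ab83a} U. Abresch, \emph{Notwendige Bedingungen f\"ur isoparametrische Hyperfl\"achen in Sph\"aren mit mehr als drei verschiedenen Hauptkr\"ummungen}, dissertation, Bonner Mathematische Schriften.

\bibitem[Ab83b]{Ab83b} U. Abresch, \emph{Isoparametric hypersurfaces with four or six distinct principal curvatures}, Math. Ann. \textbf{264} (1983), 283--302.

\bibitem[Ca39]{Ca39} \'E. Cartan, \emph{Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques}, Math. Z. \textbf{45} (1939), 335--367.

\bibitem[CR15]{CR15} T. E. Cecil and P. J. Ryan, \emph{Geometry of Hypersurfaces}, Springer Monographs in Mathematics, Springer, 2015.

\bibitem[Chi20]{Chi20} Q.-S. Chi, \emph{Isoparametric hypersurfaces with four principal curvatures, IV}, J. Differential Geom. \textbf{115} (2020), 225--301.

\bibitem[DN85]{DN85} J. Dorfmeister and E. Neher, \emph{Isoparametric hypersurfaces, case $g=6$, $m=1$}, Comm. Algebra \textbf{13} (1985), 2299--2368.

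\bibitem[HPT88]{HPT88} W.-Y. Hsiang, R. S. Palais and C.-L. Terng, \emph{The topology of isoparametric submanifolds}, J. Differential Geom. \textbf{27} (1988), 423--460.

\bibitem[KN69]{KN69} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry, Vol.~II}, Interscience, 1969.

\bibitem[MS74]{MS74} J. Milnor and J. Stasheff, \emph{Characteristic Classes}, Ann. of Math. Studies 76, Princeton University Press, 1974.

\bibitem[Mi13]{Mi13} R. Miyaoka, \emph{Isoparametric hypersurfaces with $(g,m)=(6,2)$}, Ann. of Math. \textbf{177} (2013), 53--110.

\bibitem[Mi16]{Mi16} R. Miyaoka, \emph{Errata of ``Isoparametric hypersurfaces with $(g,m)=(6,2)$''}, Ann. of Math. \textbf{183} (2016), 1057--1071.

\bibitem[Mu80]{Mu80} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren, I and II}, Math. Ann. \textbf{251} (1980), 57--71, and \textbf{256} (1981), 215--232.

\bibitem[QT26]{QT26} C. Qian and Z. Z. Tang, \emph{A concise proof of homogeneity of an isoparametric hypersurface with $(g,m)=(6,2)$}, arXiv:2609.16658 (2026).

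\bibitem[Si17]{Si17} A. Siffert, \emph{A new structural approach to isoparametric hypersurfaces in spheres}, Ann. Global Anal. Geom. \textbf{52} (2017), 425--456; arXiv:1410.6206.

\end{thebibliography}

\end{document}
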